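# Counter Buffers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regular expression with *counting*, such as `(a|ab){1000}`, can be exponentially shorter than its expansion, but general matchers spend time on every letter in proportion to the bounds. Avoiding this cost is a long-standing open problem, solved so far only for restricted classes of expressions. We introduce a data structure, the *counter buffer*, that maintains the configurations of a nondeterministic machine with counters. With it, every expression whose counting operators are not nested is matched in $O(m^3\log^2 h)$ worst-case time per letter, where $m$ is the size of the expression and $h$ is its largest bound. Matching is therefore linear in the text and polynomial in the expression as written. We show that the same guarantee for one level of nesting would find triangles in sparse graphs in near-linear time. Counter buffers also recognize the language of any nondeterministic real-time automaton with $d$ counters in $O(n^d\log^2 n)$ time. This improves the classical quadratic bound for one counter to a near-linear one. For every $d$, the exponent is optimal under the Strong Exponential Time Hypothesis.

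## 1 Introduction

A matcher, or a runtime monitor, reads a stream of letters and must say after each one whether the stream so far fits a specification. Specifications often count. In a regular expression, $r\{a,b\}$ stands for between $a$ and $b$ repetitions of $r$, and $r\{k\}$ stands for exactly $k$. The usual implementation replaces the operator by copies of $r$ and simulates the resulting automaton [20]. A bound $h$ takes $\log h$ digits to write, but it multiplies the time per letter by $h$. This gap can be exploited for denial-of-service attacks [22].

The *fast matching* problem asks for a matcher whose time is linear in the text and does not grow with the bounds. Holík, Síč, Turoňová and Vojnar [14] describe it as open for at least two decades. They solve it for *synchronizing* expressions. These are *flat*, meaning that no counting operator occurs inside another. In addition, roughly speaking, no word made of $k$ repetitions may have a prefix made of $k+1$ repetitions.

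The second restriction matters. Consider the flat expression

$$E_k=\bigl(\,0\mid 1\mid 1\,(0\mid 1)^*\,\#\,\bigr)\{k\}.$$

A block of bits that ends in $\#$ splits into $a$ repetitions exactly when its $a$th bit is $1$. The block $1010\#$ allows the counts $\{1,3\}$, and the block $0101\#$ allows $\{2,4\}$. Their concatenation matches $E_k$ exactly for $k\in\{3,5,7\}$. In general, the matcher has to form sums of arbitrary sets of counts.

The same difficulty arises for nondeterministic automata with counters [9]. After $n$ letters, an automaton with $d$ counters may be in about $n^d$ configurations, so simulating it takes $O(n^{d+1})$ time. The quadratic bound for one counter goes back to Greibach [11]. To our knowledge, it has not been improved by a polynomial factor.

The main contribution of this paper is a data structure with the following consequences.

1. Every flat expression can be matched in $O(m^3\log^2 h)$ worst-case time per letter. With counting nested to depth $D$, the cost is $O(m^3h^{D-1}\log^2h)$, whereas expansion costs $O(mh^D)$ (Theorem 2).
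2. Every real-time automaton with $d$ counters can be simulated in $O(n^{d-1}\log^2 n)$ worst-case time per letter (Theorem 3).

Under standard hypotheses, the exponent in the second result is optimal, and so is the exponent of $h$ in the first when $D=2$ (Theorems 4 and 5). Under these hypotheses, depth one is thus the largest nesting depth at which matching is linear in the text and polynomial in the written expression.

Our bound is not literally independent of $h$: a factor $\log^2 h$ remains. Section 5 explains what removing it would entail.

**From Tree Buffers to Counter Buffers.** The design comes from the real-time tree buffer of Grigore and Kiefer [13]. In their setting, a node matters only if it is close to a node that the client can observe, but tracking this distance exactly is too expensive. They cut the tree at depths that are multiples of a fixed length, and keep accounts only at the *representatives* on the cuts. They retain one block more than is strictly needed, and carry out postponed work a little at a time.

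We apply this scheme to the time axis of a monitor, at all scales at once. Suppose the monitor runs $E_{1000}$. It creates runs at count $1$ and inspects them at count $1000$. Runs at count $500$ cannot affect the answer for hundreds of letters. The buffer therefore records them only at representative times, here the multiples of $32$, and moves them between representatives by convolution. Runs nearer to either end get denser representatives. The extra block gives each convolution time to finish before anything needs its result.

Proofs are in the appendix.

## 2 Counter Buffers

We use a deterministic word RAM whose words have logarithmic length in the parameters. The number $d\ge1$ of counters is a constant, and $h\ge2$.

Let $Q$ be a set of $s$ states. A *point* is an element of the box $\{0,\dots,h\}^d$. Its *height* is its distance to the nearest face:

$$\mathit{height}(c)=\min_{1\le i\le d}\min(c_i,\;h-c_i).$$

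Changing each coordinate by at most one changes the height by at most one. The *rim* is the set of points of height at most $1$.

At time $t$, a *counter buffer* represents a set $X_t(c)\subseteq Q$ for every point $c$. It supports the following operations.

- $\mathrm{INITIALIZE}(Q,d,h)$ sets $t=0$ and makes all the sets empty.
- $\mathrm{STEP}(\Delta,R)$ increments $t$. Its arguments are a set of transitions $\Delta_t=\Delta\subseteq Q\times\{-1,0,1\}^d\times Q$ and a table $R_t=R$. On the rim, $X_t(c)=R_t(c)$. Everywhere else,
$$X_t(c)=\{\,q : (p,\delta,q)\in\Delta_t \text{ and } p\in X_{t-1}(c-\delta)\text{ for some } p,\delta\,\}.\tag{1}$$
- $\mathrm{READ}(c)$ returns $X_t(c)$, for a point $c$ of height at most $2$.

The client thus controls the rim, where counters are tested and runs are created. The buffer controls the interior, where all counter values behave alike. The client may choose each step after seeing the results of earlier reads.

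For $t\le0$ we take $X_t$, $\Delta_t$ and $R_t$ to be empty, so that these rules hold for all integers $t$.

The **naive** algorithm stores $X_t$ and evaluates (1) at every interior point. It takes $O(s^2h^d)$ time per step, although the client sees only $O(h^{d-1})$ points.

## 3 A Time Efficient Algorithm

### 3.1 Transfers

For $u<t$, the *transfer* $T(u,t)$ summarizes the steps $u+1,\dots,t$. It contains $(p,\delta,q)$ if some sequence of transitions, one from each of $\Delta_{u+1},\dots,\Delta_t$ in order, leads from $p$ to $q$ with total displacement $\delta$.

Transfers compose. We have $T(u,t)=T(u,v)\circ T(v,t)$ for $u<v<t$, where $\circ$ matches the middle states and adds the displacements. If $\mathit{height}(c)>t-u$, the rim plays no role, and

$$X_t(c)=\{\,q : (p,\delta,q)\in T(u,t) \text{ and } p\in X_u(c-\delta)\text{ for some } p,\delta\,\}.\tag{2}$$

We store a transfer as an $s\times s$ matrix of Boolean arrays indexed by $\delta$. Both composition and (2) then reduce to Boolean convolutions.

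We use one external algorithm. The Boolean convolution of two arrays of length $L$ can be computed deterministically in $O(L\log L)$ time and $O(L)$ space, by the fast Fourier transform [7]. A $d$-dimensional convolution reduces to a one-dimensional one by padding each dimension to the extent of the result and flattening.

### 3.2 Bands and Representatives

We group the points into *bands* by height:

$$B_0=\{c:\mathit{height}(c)<16\},\qquad B_j=\{c: 8\cdot2^j\le \mathit{height}(c)<16\cdot2^j\}\quad(j\ge1).$$

Let $B_J$ be the last nonempty band, so $J=O(\log h)$. *Level* $j$ of the algorithm is responsible for $B_j$, but only at times that are multiples of $2^j$. For each such time $t>0$ it runs one *job*. Job $(j,t)$ computes $X_t$ on $B_j$, and the transfer $T_j(t)=T(t-2^j,t)$.

The job needs a starting time at which the neighbouring bands are known as well. The latest multiple of $2^{j+1}$ will not do, because level $j+1$ may still be working on it. We go back one more block. The *representative* of $t$ at level $j$ is

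$$\mathit{rep}_j(t)=2^{j+1}\bigl(\lfloor t/2^{j+1}\rfloor-1\bigr).$$

For a multiple $t$ of $2^j$, the difference $t-\mathit{rep}_j(t)$ is $2\cdot2^j$ or $3\cdot2^j$.

### 3.3 The Real-Time Algorithm

Job $(0,t)$ runs at the end of step $t$. For $j\ge1$, job $(j,t)$ is divided into $2^{j-1}$ equal slices, according to its worst-case running time. The slices run in steps $t+2^{j-1}+1,\dots,t+2^j$.

Each level keeps the results of nine consecutive jobs in a circular buffer. Fetching a result for a time $\le0$ returns the empty set. A call $\mathrm{READ}(c)$ looks up the result of the latest job of level $0$.

```
STEP(Δ, R)
  t := t + 1;  Δ_t := Δ;  R_t := R
  for j := 1 to J
    run the slice of level j that is due, if there is one
  JOB(0, t)

JOB(0, t)
  u := rep_0(t)
  fetch X_u on B_0 and B_1
  for τ := u+1 to t
    compute X_τ at heights below 32 − (τ − u), from R_τ and (1)
  store T_0(t) = Δ_t, R_t, and X_t on B_0

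JOB(j, t), for j ≥ 1
  u := rep_j(t)
  T_j(t) := T_{j−1}(t − 2^{j−1}) ∘ T_{j−1}(t)
  U := T_j(u + 2^j) ∘ ... ∘ T_j(t)         (two or three factors)
  fetch X_u on B_{j−1}, B_j and B_{j+1}
  compute X_t on B_j from X_u and U, by (2)
  store T_j(t), and X_t on B_j
```
**Fig. 1.** The **real-time** algorithm.

**Theorem 1.** *The real-time algorithm implements a counter buffer in $O(s^2h^d)$ space. In the worst case, INITIALIZE takes $O(\log h)$ time, READ takes $O(s)$ time, and STEP takes $O(s^3h^{d-1}\log^2h)$ time.*

As a function of $h$, the time for a step is within a factor $\log^2h$ of the time needed to read its argument $R$.

## 4 Monitoring

### 4.1 Regular-Expression Matching

Expressions are built from letters and $\varepsilon$ by concatenation, union, star, and the operators $r\{a,b\}$ with $0\le a\le b\le\infty$. The *size* $m$ counts symbols, with each bound counted as one symbol. The *depth* is the largest number of counting operators on a branch of the syntax tree, so flat expressions have depth at most one. Let $h\ge2$ be at least every finite bound. On texts of length $n$, finite bounds above $n$ can be replaced by $n+1$.

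**Theorem 2.** *Fix $D\ge1$. For an expression of size $m$ and depth at most $D$, a monitor can report after each letter whether the text so far matches. It takes $O(m^3h^{D-1}\log^2h)$ time for preprocessing and, in the worst case, for each letter. It uses $O(m^2h^D)$ space.*

The monitor gives each innermost counting operator a counter buffer with $d=1$. It writes new runs into one end of the buffer and reads completed runs from the other. Searching for matching substrings is the special case in which the expression begins with $\Sigma^*$.

### 4.2 Counter Automata

A *real-time $d$-counter automaton* has finitely many states and $d$ nonnegative counters, which are initially zero. Each move reads one letter and sees which counters are zero. It then nondeterministically changes the state and adds $-1$, $0$ or $1$ to each counter. A word is accepted if some run on it ends in an accepting state.

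**Theorem 3.** *Fix a real-time $d$-counter automaton. Given $n$, a monitor can report after each of the first $n$ letters whether the word so far is accepted. It takes $O(n^{d-1}\log^2n)$ worst-case time per letter and $O(n^d)$ space.*

For one counter, automata with $\varepsilon$-moves accept the same languages as automata without them [12]. Hence every one-counter language can be recognized in $O(n\log^2n)$ time.

## 5 Lower Bounds

The results of this section are reductions, and they apply even to algorithms that see the whole input in advance.

**More counters.** In the $d$-*orthogonal vectors* problem, we are given $d$ lists of $N$ vectors in $\{0,1\}^\ell$. We must decide whether one vector can be chosen from each list so that every coordinate is $0$ in at least one chosen vector. For $d\ge2$, the Strong Exponential Time Hypothesis rules out time $N^{d-\epsilon}\ell^{O(1)}$ for every $\epsilon>0$ [23].

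**Theorem 4.** *For every $d\ge2$ there is a real-time $d$-counter automaton such that $d$-orthogonal vectors reduces, in linear time, to deciding whether it accepts a word of length $O(N\ell)$.*

Under the hypothesis, the total time in Theorem 3 cannot be lowered to $O(n^{d-\epsilon})$.

**Nested counting.** One level of nesting is enough to express a search for cycles.

**Theorem 5.** *Fix $k\ge3$. Given a directed graph with $M$ edges, one can construct in $M\log^{O(1)}M$ time a text of length $O(M\log M)$ and an expression of depth two, size $O(\log^4M)$ and bounds $O(M)$. The text matches the expression if and only if the graph has a closed walk of length $k$.*

Taking $k=3$, a matcher for depth two with time $n\cdot m^{O(1)}$ would detect triangles in $M\log^{O(1)}M$ time.

The *$k$-cycle hypothesis* [3] says that for every $\epsilon>0$ there is a $k$ for which directed $k$-cycles cannot be detected in $O(M^{2-\epsilon})$ time. Colour coding [2] reduces that problem to $O(\log M)$ searches for closed walks. Under this hypothesis, depth two therefore admits no matcher with time $n\,h^{1-\epsilon}m^{O(1)}$.

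**The logarithmic factor.** Write three sets $A,B,C\subseteq\{1,\dots,N\}$ as bit blocks, each followed by $\#$. This text matches $E_k$ exactly when $k\in A+B+C$. A matcher that is literally independent of the bounds would thus solve 3SUM over the universe $\{1,\dots,N\}$ in $O(N)$ time.

Linear time is possible for that problem with randomization [15], but we know of no deterministic linear-time algorithm. This is an obstacle to removing the logarithms, not a proof that they are necessary.

## 6 Conclusions, Related Work, and Future Work

Counter buffers remove one factor of the counter range from the cost of simulating nondeterministic counters, at the price of two logarithms. The saving holds for every single letter. It makes flat counting and one-counter languages nearly as cheap as regular languages, as far as the text length and the bounds are concerned.

Matching with arbitrary counting is known to take polynomial time, by dynamic programming over substrings [16]. Bille and Thorup [5] treat counting over character classes efficiently. Counting-set automata [21] led to the result for synchronizing expressions [14], which has no logarithmic factor and remains preferable on that class. Bit vector automata [17] use word parallelism, but their general cost still grows linearly with the bounds. Conditional lower bounds for several other extensions of regular expressions appear in [18].

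The algorithmic ingredients have precedents. Representatives at block boundaries, with one spare block and postponed work, come from tree buffers [13]. Convolution on blocks of doubling length is the basis of online multiplication [8], and it has been deamortized for pattern matching [6].

The closest technique is that of Ahmad et al. [1], who evolve a fixed linear stencil by Fourier transforms in the interior of a grid and by recursion near its boundary. A similar recursion is folklore for counting lattice paths. In our setting the rule changes with every letter, the boundary may depend on earlier answers, and the time bound holds for each step. The idea of remembering a vertex in the length of a path, used for Theorem 5, is due to Potechin and Shallit [19].

Three questions remain. Can the factor $\log^2h$ be removed for flat expressions? How far can the factor $m^3$ be reduced? Is $h^{D-1}$ the right dependence at depths $D\ge3$?

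## A Proofs

### A.1 Proof of Theorem 1

We show in turn that the jobs compute the right values, that their inputs are ready, and that they are cheap.

**Lemma 6.** *Equation (2) holds whenever $u<t$ and $\mathit{height}(c)>t-u$.*

*Proof.* We use induction on $t-u$. The point $c$ has height at least $2$, so (1) applies to it. If $t-u=1$, this is the claim.

Otherwise, every point $c-\delta$ in (1) has height greater than $(t-1)-u$. Apply the induction hypothesis to each of them, and use $T(u,t)=T(u,t-1)\circ\Delta_t$. ∎

**Lemma 7.** *If a job fetches correct values, then it stores correct values.*

*Proof.* Consider job $(0,t)$. It knows $X_u$ at all heights below $32$. Each application of (1) loses one unit of this range, and the rim is given by $R_\tau$. Since $t-u\le3$, the job obtains $X_t$ at all heights below $29$, which covers $B_0$.

Now consider job $(j,t)$ with $j\ge1$. By composition of transfers, $T_j(t)$ is correct and $U=T(u,t)$. Let $c\in B_j$. Then
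$$\mathit{height}(c)\ge8\cdot2^j>3\cdot2^j\ge t-u,$$
so Lemma 6 applies.

Every displacement $\delta$ in $U$ has coordinates of absolute value at most $3\cdot2^j$. The height of $c-\delta$ therefore lies in $[5\cdot2^j,\,19\cdot2^j)$. The bands $B_{j-1},B_j,B_{j+1}$ cover all heights in $[4\cdot2^j,\,32\cdot2^j)$. Hence (2) refers only to fetched values. ∎

**Lemma 8.** *Every result that a job fetches is complete when the job starts, and is not overwritten before the job ends.*

*Proof.* Any job $(i,v)$ is complete by the end of step $v+2^i$. Let $j\ge1$. Job $(j,t)$ starts in step $t+2^{j-1}+1$ and fetches three kinds of results.

- Transfers of level $j-1$, for times at most $t$. These are complete by step $t+2^{j-1}$.
- Transfers of level $j$, for times at most $t-2^j$. These are complete by step $t$.
- The values $X_u$ of levels $j-1$, $j$ and $j+1$. As $u$ is a multiple of $2^{j+1}$, each of these levels has a job for time $u$, unless $u\le0$ or its band is empty. These jobs are complete by step $u+2^{j+1}\le t$.

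Job $(0,t)$ fetches results of earlier jobs of level $0$, and the result of job $(1,u)$. The latter runs in step $u+2\le t$, and within a step the slices run before the job of level $0$.

Finally, the result of job $(i,v)$ is fetched only by jobs $(j,t)$ with $j\le i+1$ and $t\le v+3\cdot2^j$. Such a job ends by step $v+4\cdot2^j\le v+8\cdot2^i$. The result is overwritten by job $(i,\,v+9\cdot2^i)$, which starts later. ∎

**Lemma 9.** *A job of level $j$ takes $O(s^3\,2^jh^{d-1}\log h)$ time and $O(s^2\,2^jh^{d-1})$ space.*

*Proof.* Every point of $B_j$ is at distance less than $16\cdot2^j$ from one of the $2d$ faces of the box. We store a band as $2d$ rectangular slabs, each with $O(2^jh^{d-1})$ points. A point can then be located in constant time.

A job of level $0$ evaluates (1) at $O(h^{d-1})$ points, in $O(s^2)$ time each.

Let $j\ge1$. Since $B_j$ is nonempty, $2^j\le h$. The job performs at most three compositions. Each takes $s^3$ convolutions of arrays of size $O(2^{jd})$, which is $O(2^jh^{d-1})$.

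To evaluate (2), treat each face separately. Copy the fetched values at distance less than $19\cdot2^j$ from that face into an array, leaving all other entries empty. For each pair $(p,q)$, convolve the array for $p$ with the $(p,q)$ entry of $U$. Take the union over $p$, and keep the results for the points of $B_j$ at distance less than $16\cdot2^j$ from the face. This takes $O(s^2)$ convolutions of size $O(2^jh^{d-1})$.

Each convolution costs $O(2^jh^{d-1}\log h)$ time, and they can share one workspace. ∎

*Proof of Theorem 1.* By Lemmas 7 and 8, and induction on the order in which jobs finish, all stored values are correct. Points of height at most $2$ belong to $B_0$, so READ is correct.

By Lemma 9, a slice of any level takes $O(s^3h^{d-1}\log h)$ time, and so does a job of level $0$. A step runs at most $J+1=O(\log h)$ of these.

The space is $\sum_{j\le J}O(s^22^jh^{d-1})=O(s^2h^d)$. Each job writes its own arrays in full, so INITIALIZE only has to assign addresses to the levels. ∎

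### A.2 Proof of Theorem 2

Let $r$ be an expression without counting, and let $L=L(r)\setminus\{\varepsilon\}$. For $1\le k\le h$, define the two *modules*

$$\mathit{Exact}(r,k)=L^k,\qquad \mathit{AtMost}(r,k)=L^1\cup\dots\cup L^k.$$

Neither contains the empty word.

A *monitor for a module* receives, at each time $t$, a letter $x_t$ and a bit $\mathit{enter}_t$. It outputs whether $x_\tau\cdots x_t$ belongs to the module for some $\tau\le t$ with $\mathit{enter}_\tau=1$.

**Lemma 10.** *If $r$ has size $s$, then each module has a monitor that takes $O(s^3\log^2h)$ time for preprocessing and for each letter, and uses $O(s^2h)$ space.*

*Proof.* Glushkov's construction [10] gives, in $O(s^3)$ time, a set $Q$ of at most $s$ *positions* labelled by letters, subsets $\mathit{first},\mathit{last}\subseteq Q$, and a relation $\mathit{follow}$ on $Q$. The words of $L$ are exactly the label sequences of the nonempty $\mathit{follow}$-paths from $\mathit{first}$ to $\mathit{last}$.

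For $1\le c\le k$, let $Y_t(c)$ contain $q$ if the following holds for some $\tau\le t$ with $\mathit{enter}_\tau=1$. The word $x_\tau\cdots x_t$ consists of $c-1$ words of $L$, followed by the labels of a path from $\mathit{first}$ to $q$.

Then $q\in Y_t(c)$ if and only if $q$ has label $x_t$ and one of the following holds:

- (a) $(p,q)\in\mathit{follow}$ for some $p\in Y_{t-1}(c)$;
- (b) $q\in\mathit{first}$, $c\ge2$, and $Y_{t-1}(c-1)$ meets $\mathit{last}$;
- (c) $q\in\mathit{first}$, $c=1$, and $\mathit{enter}_t=1$.

For $\mathit{AtMost}(r,k)$, we must report whether some $Y_t(c)$ meets $\mathit{last}$. It suffices to keep, for each $q$, the least $c\le k$ with $q\in Y_t(c)$, if there is one. Rules (a)–(c) update these minima in $O(s^2)$ time.

For $\mathit{Exact}(r,k)$, we must report whether $Y_t(k)$ meets $\mathit{last}$. Put $Y_t(0)=Y_t(k+1)=\emptyset$, and keep $Y_t$ in a counter buffer with $d=1$ and range $\{0,\dots,k+1\}$. At time $t$, the transitions are

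- $(p,0,q)$ for $(p,q)\in\mathit{follow}$, and
- $(p,1,q)$ for $p\in\mathit{last}$ and $q\in\mathit{first}$,

in both cases restricted to those $q$ with label $x_t$.

For $2\le c\le k-1$, rule (1) then coincides with (a) and (b). The rim is $\{0,1,k,k+1\}$. Its new values follow from (a)–(c), using only $Y_{t-1}(1)$, $Y_{t-1}(k-1)$ and $Y_{t-1}(k)$. All of these can be read, and so can $Y_t(k)$. Theorem 1 gives the bounds. ∎

*Proof of Theorem 2.* First expand every counting operator that contains another one. Replace $r\{a,b\}$ by $a$ copies of $r$ followed by $b-a$ copies of $r\mid\varepsilon$, or followed by $r^*$ if $b=\infty$.

Every symbol lies under at most $D-1$ expanded operators. The result is therefore a flat expression of size $O(mh^{D-1})$, with $O(h^{D-1})$ copies of each innermost operator.

Next consider a remaining operator $r\{a,b\}$. If $\varepsilon\in L(r)$, replacing $a$ by $0$ does not change its language, and we do so. Now

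$$r\{a,b\}=\mathit{Exact}(r,a)\cdot\bigl(\varepsilon\mid\mathit{AtMost}(r,b-a)\bigr).$$

Here the first factor is $\varepsilon$ if $a=0$. The second factor is $\varepsilon$ if $b=a$, and is $r^*$ if $b=\infty$.

We now have an ordinary expression over letters and modules. Thompson's construction [20] turns it into an automaton of size $O(mh^{D-1})$, whose edges are labelled by $\varepsilon$, letters and modules. Give each module edge its own monitor.

Let $S_t$ be the set of states reachable by reading $x_1\cdots x_t$, where a module edge may read any word of its module. The set $S_0$ is the $\varepsilon$-closure of the initial state. To obtain $S_t$, do the following.

1. Feed $x_t$ to each monitor, with $\mathit{enter}_t=1$ exactly when the source of its edge is in $S_{t-1}$.
2. Collect the targets of the module edges whose monitors answer yes, and the targets of the $x_t$-edges that leave $S_{t-1}$.
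3. Take the $\varepsilon$-closure.

This is correct by induction on $t$. Indeed, the last edge of a path that is not an $\varepsilon$-edge reads a nonempty suffix of the text. The text matches exactly when $S_t$ contains the final state.

Apart from the monitors, a letter costs $O(mh^{D-1})$ time. The bodies of the innermost operators of the original expression are disjoint, so their sizes sum to at most $m$. Summing Lemma 10 over all copies gives the claimed time and space. ∎

### A.3 Proof of Theorem 3

The buffer exposes only points near the rim, so we first move acceptance there.

**Lemma 11.** *For every real-time $d$-counter automaton $\mathcal A$ there is another, $\mathcal A'$, with the following property. A word is accepted by $\mathcal A$ if and only if some run of $\mathcal A'$ on it ends in an accepting state with all counters zero.*

*Proof.* The automaton $\mathcal A'$ simulates $\mathcal A$ and keeps one flag per counter, initially unset. When $\mathcal A$ increments a counter whose stored value is $0$, the automaton $\mathcal A'$ may instead *skip* the increment and set the flag. It treats a counter as zero exactly when the stored value is $0$ and the flag is unset. It never decrements a stored $0$.

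Adding back the skipped increments turns any run of $\mathcal A'$ into a run of $\mathcal A$.

Conversely, fix a run of $\mathcal A$. The *floor* of a counter at some moment is the least value it takes from then until the end of the run. The floor starts at $0$ and never decreases. It rises only when the counter is incremented from its floor, and then by exactly one.

Let $\mathcal A'$ skip precisely these increments. It then stores the value minus the floor, and the flag is set exactly when the floor is positive. A counter at its floor is never decremented, so this is a legal run. At the end, every counter equals its floor, so all stored values are $0$. ∎

*Proof of Theorem 3.* Use a counter buffer with $h=n+2$. It holds, for each point $c$, the states in which $\mathcal A'$ can currently be with counter values $c$. No counter exceeds $n$, so all configurations lie in the box. One preliminary step writes the initial configuration into the rim.

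For each letter, let $\Delta$ be the set of moves of $\mathcal A'$ on that letter when no counter is zero. All neighbours of a point of height at least $2$ have positive coordinates, so (1) is the correct rule there.

The neighbours of a rim point have height at most $2$, or lie outside the box. We read the former and compute the new rim directly, in $O(n^{d-1})$ time.

By Lemma 11, acceptance is decided by reading the origin. Theorem 1 gives the bounds. ∎

### A.4 Proof of Theorem 4

Number the vectors in each list $0,\dots,N-1$. The input word begins with $N-1$ copies of a letter $g$. On each of them, the automaton may increment any subset of its counters. It thereby guesses an index $i_r\in\{0,\dots,N-1\}$ in counter $r$, for each list $r$.

A *block* is a word of $N$ bits followed by $\#$. The automaton *scans* a block with counter $r$ as follows. While the counter is positive, it decrements the counter once per bit. It records the first bit that it reads with the counter at zero. It then increments the counter once per remaining bit.

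If the counter starts at $i$, the scan records bit number $i$, counting from zero, and leaves the counter at $N-1-i$. Scanning a second block therefore restores the value $i$.

For each coordinate in turn, and for each list $r=1,\dots,d$, the input contains two blocks. The first lists that coordinate of all the vectors in list $r$. The second is $0^N\#$. The automaton scans both with counter $r$, and ignores the bit recorded in the second.

After the $2d$ blocks of a coordinate, the automaton has seen that coordinate of all $d$ guessed vectors, and its counters are restored. If all $d$ bits are $1$, the run stops and rejects. Otherwise the automaton enters an accepting state, from which it can start on the next coordinate.

The automaton depends only on $d$, and the word has length $O(N\ell)$. It is accepted exactly when some choice of indices passes every coordinate. ∎

### A.5 Proof of Theorem 5

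**Slots.** Give each edge $e$ two *slots*: $\mathit{out}(e)$, owned by its source, and $\mathit{in}(e)$, owned by its target. Number the slots from $0$ so that those of each vertex are consecutive. Add unowned slots until their number is the least power of two $W=2^b\ge2M$.

A *stage* is a relation on slots in which each slot has at most two successors. Each successor must differ from the slot by $0$ or by $\pm2^i$ for some $i<b$. We use two sequences of stages.

- *Mix* has one stage for each of the $2b$ numbers $\pm2^i$. In that stage, an owned slot may stay, or may move by that number to a slot with the same owner. Unowned slots have no successors. Altogether, Mix relates two slots exactly when they have the same owner. To see that all such pairs are related, follow the binary expansion of their difference: every intermediate slot lies between the two.
- *Cross* begins with a stage that keeps each slot $\mathit{out}(e)$ in place and gives the other slots no successor. It continues with stages that exchange $\mathit{out}(e)$ and $\mathit{in}(e)$ for every $e$. These come from a Beneš network [4]. Such a network realizes any permutation of $2^b$ slots in $2b-1$ stages, each of which swaps some pairs of slots whose numbers differ in one fixed bit. Its settings can be computed in $O(W\log W)$ time.

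Apply $k$ rounds of Mix followed by Cross, and then Mix once more. This makes $S=(4k+2)b$ stages. Their composition relates some slot to itself exactly when the graph has a closed walk of length $k$.

**The text.** The text consists of $S+2$ blocks of $W$ positions each: an entry block, one block per stage, and an exit block. Positions within a block correspond to slots. Each letter is a set of at most two positive *jump lengths*.

- In the entry block, slot $x$ carries $\{1,W\}$ if $x<W-1$, and carries $\{W\}$ otherwise.
- In the block of a stage, slot $x$ carries $\{W+y-x : y\text{ is a successor of }x\}$.
- In the exit block, every slot carries $\{1\}$.

There are $O(b)$ possible lengths, so the alphabet has $O(b^2)$ letters. The text has length $O(M\log M)$.

**The expression.** Let $\Sigma$ be the union of all the letters. Let $r$ be the union of the expressions $\sigma\,\Sigma\{\lambda-1\}$, over all letters $\sigma$ and all $\lambda\in\sigma$. One repetition of $r$ advances through the text by a jump length that is allowed at the current position.

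Our expression is $r\{W+S+1\}$. It has depth two, size $O(b^4)$, and bounds $O(M)$.

A sequence of jumps that consumes the whole text must have the following form:

1. $x$ unit jumps in the entry block, for some slot $x$;
2. one jump of length $W$;
3. $S$ jumps that follow the stages from $x$ to some slot $y$;
4. $W-y$ unit jumps in the exit block.

Every path through the stages gives such a sequence. The number of jumps is $W+S+1+x-y$, which equals $W+S+1$ exactly when $x=y$. The text therefore matches if and only if the stages relate some slot to itself, that is, if and only if the graph has a closed walk of length $k$. ∎
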